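\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cR}{\mathcal R}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\ep}{\varepsilon}
\newcommand{\nz}[1]{\|#1\|_{L^2}}
\newcommand{\np}[1]{\|#1\|_{H^1_k}}
\newcommand{\nm}[1]{\|#1\|_{H^{-1}_k}}
\newcommand{\nlog}[1]{\|#1\|_{H^{log}_xL^2_y}}

\begin{document}

\title[Monotone shear flows in the critical space]{A short proof of asymptotic stability in the critical space for 2D monotone shear flows}
\author{Claude}
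\date{Autonomous unpublished manuscript}

\begin{abstract}
Li and Zhao proved that a spectrally stable monotone shear flow on $\T\times\R$ is asymptotically stable for the unforced Navier--Stokes equation under perturbations of size $\ep_0\nu^{1/2}$ in the critical space $H^{log}_xL^2_y$, with enhanced dissipation and inviscid damping. Their proof rests on a time-dependent wave operator. We give a short, self-contained proof of the full theorem without it. An energy estimate reduces the linear problem to one space-time norm of the velocity at finitely many wave numbers. This norm is controlled by an a priori inequality for the Orr--Sommerfeld equation at real wave speeds. The nonlinear problem is then a convolution inequality for sequences.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ be the velocity of an incompressible fluid with viscosity $\nu>0$ on $\T\times\R$, where $\T=\R/2\pi\Z$:
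\begin{equation}\label{eq:NS}
\pa_tV+V\cdot\nabla V+\nabla P-\nu\Delta V=0,\qquad \nabla\cdot V=0 .
\end{equation}
Given a profile $b_{in}(y)$ of linear growth, put
\[
B_\tau=e^{\tau\pa_y^2}b_{in},\qquad b(t,y)=B_{\nu t}(y).
\]
The shear flow $(b(t,y),0)$ solves \eqref{eq:NS}, and the family $(B_\tau)_{\tau\ge0}$ does not depend on $\nu$. Write $V=(b,0)+u$ with $u=(u^{(1)},u^{(2)})$, and let primes denote $y$-derivatives. The perturbation obeys
\begin{equation}\label{eq:pert}
\left\{
\begin{aligned}
&\pa_t\om+b\,\pa_x\om-b''u^{(2)}-\nu\Delta\om=-u\cdot\nabla\om,\\
&\om=\pa_xu^{(2)}-\pa_yu^{(1)},\qquad \nabla\cdot u=0,\qquad u|_{t=0}=u_{in}.
\end{aligned}
\right.
\end{equation}
Our aim is a short proof of the stability theorem of Li and Zhao \cite{LZ} for this system.

\subsection{Historical comments}

A shear flow moves vorticity to high vertical frequencies. As a result the velocity decays (inviscid damping), and viscosity acts on the time scale $\nu^{-1/3}$ instead of $\nu^{-1}$ (enhanced dissipation). The threshold problem asks how small a perturbation must be, as a power of $\nu$, for these effects to survive the nonlinearity. For the Couette flow $b=y$, the results relevant here are the following.
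\begin{itemize}
\item Bedrossian, Vicol and Wang \cite{BVW} proved stability at size $\nu^{1/2}$ in Sobolev spaces.
\item Masmoudi and Zhao \cite{MZ} proved stability at the same size in $H^{log}_xL^2_y$.
\item Li, Masmoudi and Zhao \cite{LMZ} showed that the exponent $\frac12$ is sharp in that space.
\end{itemize}

For other monotone profiles the nonlocal term $b''u^{(2)}$ is not small, and a spectral hypothesis is needed. Under such a hypothesis, Wei, Zhang and Zhao \cite{WZZ1} proved linear inviscid damping. The linear viscous problem with a steady profile was solved by Chen, Wei and Zhang \cite{CWZ} in a channel, through resolvent estimates, and by Jia \cite{Jia} on $\T\times\R$, through the fundamental solution of an Airy-type operator.

Li and Zhao \cite{LZ} obtained the nonlinear threshold $\nu^{1/2}$ in $H^{log}_xL^2_y$ for all time, with the profile evolving by the heat equation. They remove the nonlocal term with a wave operator, which they build from solutions of the Rayleigh equation and then commute with $\pa_t$, $\pa_y$ and $\pa_y^2$. We know of no other proof of their theorem. Later, Beekie and He \cite{BH} reached the size $\nu^{1/3}$ for vorticity in $H^s$, $s\ge2$, on times $t\ll\nu^{-1}$, relying on \cite{Jia}. Li, Shen and Zhang \cite{LSZ} treated convex or concave monotone profiles in a no-slip channel, relying on \cite{CWZ}.

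\subsection{Main results}

For $k\in\Z\setminus\{0\}$ let $\Delta_k=\pa_y^2-k^2$, and define the Rayleigh operator
\[
\cR_{\tau,k}=B_\tau-B_\tau''\Delta_k^{-1}.
\]

\begin{assumption}\label{assum}
The profile $b_{in}$ has the following properties.
\begin{itemize}
\item (Monotonicity) $c_m\le b_{in}'\le c_m^{-1}$ for some $c_m\in(0,1)$.
\item (Regularity) $b_{in}''\in H^3(\R)$.
\item (No embedded eigenvalue) If $\tau\ge0$, $k\in\Z\setminus\{0\}$, $c\in\R$, and $w\in L^2(\R)$ satisfies $\cR_{\tau,k}w=cw$, then $w=0$.
\end{itemize}
\end{assumption}

We write $\nlog{f}=\|\ln(e+|D_x|)f\|_{L^2_{x,y}}$, and $f_{\neq}$ is $f$ minus its $x$-average.

\begin{theorem}\label{thm}
Under Assumption \ref{assum} there are $\ep_0,\nu_0\in(0,1]$ and $c_0,C>0$, depending only on $b_{in}$, with the following property. Let $0<\nu\le\nu_0$ and $\beta\ge\frac12$, and let $u_{in}$ be divergence free with
\[
\nlog{\om_{in}}+\|u_{in}\|_{L^2_{x,y}}\le\ep_0\nu^\beta .
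\]
Then \eqref{eq:pert} has a unique solution $u\in C([0,\infty);H^1)\cap L^2_{loc}([0,\infty);H^2)$. For all $t\ge0$ it satisfies $\nlog{\om(t)}+\|u(t)\|_{L^2_{x,y}}\le C\ep_0\nu^\beta$ and
\begin{equation}\label{eq:ED}
\nlog{\om_{\neq}(t)}\le Ce^{-c_0\nu^{1/3}t}\nlog{\om_{in}} .
\end{equation}
In addition,
\begin{equation}\label{eq:ID}
\int_0^\infty\Big(\|u^{(2)}_{\neq}\|_{L^\infty_{x,y}}^2+\||D_x|^{\frac12}u^{(2)}_{\neq}\|_{L^2_xL^\infty_y}^2+\|\pa_xu^{(1)}_{\neq}\|_{L^2_{x,y}}^2\Big)dt\le C\nlog{\om_{in}}^2 .
\end{equation}
\end{theorem}

\begin{remark}
This contains \cite[Theorem 1.2]{LZ}. There the right side of \eqref{eq:ID} is written without the square, and that form follows because $\nlog{\om_{in}}\le1$. Assumption \ref{assum} is part of \cite[Assumption 1.1]{LZ}. We do not use the limits of $b_{in}'$ at infinity, the $W^{1,1}$ and weighted bounds on $b_{in}''$, or the absence of non-real eigenvalues.
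\end{remark}

\begin{remark}
As in \cite{LZ}, the spectral condition is imposed at every $\tau\ge0$. The heat flow can turn a spectrally stable profile into an unstable one \cite{LZ2}.
\end{remark}

\subsection{Main challenges and ideas}

\mbox{}\par\smallskip
\noindent{\bf The nonlocal term.}
We keep it as a source in a transport--diffusion equation. An energy estimate bounds every linear norm we need by the data and $\|\om_k\|_{L^2_tH^{-1}_y}$. This last term can be absorbed when $|k|$ is large, and also at very late times, because $b''$ tends to zero. The second fact is useful although it is not uniform in $\nu$: it shows in advance that every linear solution is square integrable in time. So an a priori inequality at \emph{real} frequencies is enough. We never construct a resolvent, locate a spectrum or move a contour.

\smallskip
\noindent{\bf The critical layer.}
For real $c=B_\tau(y_c)$ we test the Orr--Sommerfeld equation against
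\[
w-\frac{B_\tau''-B_\tau''(y_c)}{B_\tau-c}\,\Delta_k^{-1}w .
\]
The whole Rayleigh operator drops out of the real part, and what is left is a bound for the dissipation. The viscous term can then be treated as a source in the Rayleigh equation, with no Airy functions.

\smallskip
\noindent{\bf The moving profile.}
We localize in windows of length $\nu^{-1/2}$. The cutoff and the motion of the profile both produce errors of size $\nu^{1/2}$, which is below the dissipation rate $\nu^{1/3}$.

\smallskip
\noindent{\bf The nonlinearity.}
We take time norms mode by mode, before summing in $k$. One inequality then covers all interactions, with no paraproducts.

\smallskip
Most of the individual tools are known, and what we contribute is the short route through them. Lemma \ref{lem:LAP} is a limiting absorption principle, proved by contradiction as in \cite{WZZ2,Jia0}. Proposition \ref{prop:OS} is a weak whole-line form of the resolvent estimates of \cite{CWZ}, and the plan of deducing viscous estimates from the Rayleigh equation comes from \cite{CWZ,Jia}. The coordinate and the ghost weight in Lemma \ref{lem:TD} are those of \cite{LZ}, following \cite{Alinhac,BVW}. A splitting like the one in Lemma \ref{lem:hom} appears in \cite{IJ,BH}, and freezing the profile is a standard device, used for instance in \cite{LSZ}. The step from integrated to exponential decay is Datko's \cite{Datko}. Modewise space-time norms are used in \cite{CLWZ}, and the H\"older pairings in \eqref{eq:holder} are among those of \cite{MZ,LZ}. No result of these papers is assumed below.

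Section \ref{sec:OS} treats a frozen profile, Section \ref{sec:lin} the linearized evolution, and Section \ref{sec:nonlin} the nonlinear problem. The appendix records elementary facts about $B_\tau$ and the solvability of the linear equations.

\smallskip
\noindent{\bf Notations.}
Throughout, $0<\nu\le1$. Constants $C$ and those implicit in $\lesssim$ depend only on $b_{in}$, and any further dependence is displayed, as in $C(k,\delta)$. We expand $f=\sum_kf_k(y)e^{ikx}$, set $\langle f,g\rangle=\int_\R f\bar g\,dy$ and $\hat F(\eta)=\int_\R F(v)e^{-i\eta v}dv$, and abbreviate $L^p_tL^q_y$ to $L^pL^q$. For $k\ne0$ let $\|f\|_{H_k^{\pm1}}=\nz{(-\Delta_k)^{\pm1/2}f}$. Then $\nm{f}\le\nz{f}\le\np{f}=\nm{\Delta_kf}$, and
\begin{equation}\label{eq:basic}
\|f\|_{L^\infty}\le|k|^{-\frac12}\np{f},\qquad \|gf\|_{H_k^{\pm1}}\lesssim\|g\|_{W^{1,\infty}}\|f\|_{H_k^{\pm1}} .
\end{equation}

\section{The Rayleigh and Orr--Sommerfeld equations}\label{sec:OS}

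This section is the only place where the spectral condition enters. Its result is the following.

\begin{proposition}\label{prop:OS}
Let $k\neq0$ and $0<\delta\le1$, and let $\nu$ be small enough in terms of $k$ and $\delta$. Suppose that $\tau\ge0$, $c\in\R$, $w,f\in H^1(\R)$ and $g\in L^2(\R)$ satisfy
\begin{equation}\label{eq:OS}
ik(\cR_{\tau,k}-c)w-\nu\Delta_kw=f+g .
\end{equation}
Then
\begin{equation}\label{eq:OSest}
\nm{w}^2\le\delta\nu^{\frac13}\nz{w}^2+C(k,\delta)\Big(\np{f}^2+\nu^{-\frac13}\nz{g}^2\Big).
\end{equation}
\end{proposition}

We write $B=B_\tau$. By Lemma \ref{lem:B}, $c_m\le B'\le c_m^{-1}$ and $\|B''\|_{W^{2,\infty}}\lesssim1$, uniformly in $\tau$.

\subsection{The Rayleigh equation}

For $c\in\R$ and $0<\sigma\le1$ put $\rho=(B-c-i\sigma)^{-1}$.

\begin{lemma}\label{lem:rho}
Multiplication by $\rho$ obeys
\begin{gather}
\nm{\rho h}\lesssim\nz{h}^{\frac12}\np{h}^{\frac12},\label{eq:rho1}\\
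\nm{\rho h}\lesssim\sigma^{-\frac12}\nz{h},\qquad \nm{\rho h}\lesssim\sigma^{-\frac32}\nm{h}.\label{eq:rho2}
\end{gather}
\end{lemma}

\begin{proof}
We argue by duality. Let $\np{\varphi}=1$, so that $\|\varphi\|_{L^\infty}\le1$. Set $F=(h\varphi/B')\circ B^{-1}$. Since $(v-c-i\sigma)^{-1}=i\int_0^\infty e^{-i\eta(v-c)-\sigma\eta}d\eta$, we have
\[
\Big|\int\rho h\varphi\,dy\Big|=\Big|\int\frac{F(v)\,dv}{v-c-i\sigma}\Big|\le\|\hat F\|_{L^1}\lesssim\nz{F}^{\frac12}\nz{\pa_vF}^{\frac12}\lesssim\nz{h}^{\frac12}\np{h}^{\frac12}.
\]
Next, $\nz{\rho}\lesssim\sigma^{-1/2}$, $\|\rho\|_{L^\infty}\le\sigma^{-1}$ and $\nz{\rho'}\lesssim\sigma^{-3/2}$. Hence $\nz{\rho\varphi}\lesssim\sigma^{-1/2}$ and $\np{\rho\varphi}\lesssim\sigma^{-3/2}$, which gives \eqref{eq:rho2}.
\end{proof}

\begin{lemma}\label{lem:LAP}
For each $k\ne0$ there is $\sigma_*(k)\in(0,1]$ such that, for all $\tau\ge0$, $c\in\R$, $0<\sigma\le\sigma_*(k)$ and $\psi\in H^1(\R)$,
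\[
\np{\psi}\le C(k)\nm{\Delta_k\psi-\rho B''\psi}.
\]
\end{lemma}

\begin{proof}
If not, there are $B_n=B_{\tau_n}$, $c_n$, $\sigma_n\to0$ and $\psi_n$ with
\[
\np{\psi_n}=1,\qquad r_n:=\Delta_k\psi_n-\rho_nB_n''\psi_n\to0\quad\text{in }H_k^{-1}.
\]
Along a subsequence, $\tau_n\to\tau\in[0,\infty]$, $c_n\to c\in[-\infty,\infty]$, and $\psi_n\to\psi$ weakly in $H^1$ and locally uniformly. Put $h=B_\tau''\psi$, with the convention $B_\infty''=0$. By Lemma \ref{lem:B} and dominated convergence, $B_n''\psi_n\to h$ in $L^2$. This sequence is bounded in $H^1$, so \eqref{eq:rho1} gives
\begin{equation}\label{eq:limit}
\nm{\Delta_k\psi_n-\rho_nh}\to0,\qquad\text{and hence}\qquad\nm{\rho_nh}\to1 .
\end{equation}
In particular $h\ne0$. Thus $\psi\neq0$ and $\tau<\infty$, and $B_n-B\to0$ in $W^{2,\infty}$ with $B=B_\tau$.

The limit $c$ is finite. Otherwise $\rho_n\to0$ locally uniformly. Approximating $h$ in $H^1$ by compactly supported functions and using \eqref{eq:rho1}, we would get $\rho_nh\to0$ in $H_k^{-1}$, contrary to \eqref{eq:limit}.

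Let $y_c=B^{-1}(c)$. The substitution $B_n(y)=c_n+\sigma_nz$ and dominated convergence give
\[
-\operatorname{Im}\langle r_n,\psi_n\rangle=\int_\R\frac{B_n''|\psi_n|^2}{B_n'}\Big(B_n^{-1}(c_n+\sigma_nz)\Big)\frac{dz}{1+z^2}\longrightarrow\pi\,\frac{B''(y_c)|\psi(y_c)|^2}{B'(y_c)} .
\]
The left side tends to zero, so $h(y_c)=0$. By Hardy's inequality, $\nz{h/(B-c)}\lesssim\nz{h'}$. Moreover $\rho_nh\to h/(B-c)$ in $H_k^{-1}$. Indeed, this is clear for functions in $C_c^\infty(\R\setminus\{y_c\})$, such functions approximate $h$ in $H^1$, and the errors are controlled by \eqref{eq:rho1} and Hardy's inequality.

Now \eqref{eq:limit} shows that $w=\Delta_k\psi$ equals $B''\psi/(B-c)$. So $0\ne w\in L^2$ and $\cR_{\tau,k}w=cw$, which Assumption \ref{assum} forbids.
\end{proof}

\subsection{The Orr--Sommerfeld equation}

\begin{proof}[Proof of Proposition \ref{prop:OS}]
Let $\psi=\Delta_k^{-1}w$, so that $\np{\psi}=\nm{w}$.

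\smallskip
\noindent{\bf Bound for the dissipation.}
Let $y_c=B^{-1}(c)$, and define
\[
\gamma(y)=\frac{B''(y)-B''(y_c)}{B(y)-c}=\frac{\int_0^1B'''(y_c+r(y-y_c))\,dr}{\int_0^1B'(y_c+r(y-y_c))\,dr},\qquad q=w-\gamma\psi .
\]
Then $\|\gamma\|_{W^{1,\infty}}\lesssim1$, so $\np{\gamma\psi}\lesssim\nm{w}$. We have $(\cR_{\tau,k}-c)w=(B-c)q-B''(y_c)\psi$, and therefore
\[
\big\langle(\cR_{\tau,k}-c)w,q\big\rangle=\langle(B-c)q,q\rangle+B''(y_c)\Big(\np{\psi}^2+\int\gamma|\psi|^2dy\Big)\in\R .
\]
Here $(B-c)q\in H^{-1}$ by \eqref{eq:OS}. Its pairing with $q\in H^1$ is real because it is the limit of $\int\chi(y/L)(B-c)|q|^2dy$ as $L\to\infty$, for a real cutoff $\chi$. Pairing \eqref{eq:OS} with $q$ and taking real parts, we obtain
\[
\nu\np{w}^2=\operatorname{Re}\langle f+g,q\rangle-\nu\operatorname{Re}\langle\Delta_kw,\gamma\psi\rangle .
\]
The last term is at most $C\nu\np{w}\nm{w}$. Also $\nm{q}\lesssim\nm{w}$ and $\nz{q}\lesssim\nz{w}$. Hence
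\begin{equation}\label{eq:diss}
\nu\np{w}^2\lesssim\nu\nm{w}^2+\np{f}\nm{w}+\nz{g}\nz{w}.
\end{equation}

\smallskip
\noindent{\bf Viscosity as a source.}
For $0<\sigma\le\sigma_*(k)$, rewrite \eqref{eq:OS} as
\[
\Delta_k\psi-\rho B''\psi=\rho\Big(-i\sigma w+\frac{f+g+\nu\Delta_kw}{ik}\Big).
\]
Lemmas \ref{lem:LAP} and \ref{lem:rho} give
\[
\nm{w}^2\le C(k)\Big(\sigma\nz{w}^2+\np{f}^2+\sigma^{-1}\nz{g}^2+\nu^2\sigma^{-3}\np{w}^2\Big).
\]
Choose $\sigma=\delta\nu^{1/3}/(4C(k))$, which is admissible for small $\nu$. Then
\[
\nm{w}^2\le\tfrac\delta4\nu^{\frac13}\nz{w}^2+C(k,\delta)\Big(\np{f}^2+\nu^{-\frac13}\nz{g}^2\Big)+C(k,\delta)\,\nu\np{w}^2 .
\]
By \eqref{eq:diss} and Young's inequality, for small $\nu$ the last term is at most
\[
\tfrac12\nm{w}^2+\tfrac\delta4\nu^{\frac13}\nz{w}^2+C(k,\delta)\Big(\np{f}^2+\nu^{-\frac13}\nz{g}^2\Big).
\]
This proves \eqref{eq:OSest}.
\end{proof}

\section{Linear enhanced dissipation}\label{sec:lin}

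In this section $k\ne0$, and $\om=\om(t,y)$ denotes a single Fourier mode. The linearized equation with a source $N$ is
\begin{equation}\label{eq:lin}
\pa_t\om+ik\cR_{\nu t,k}\om-\nu\Delta_k\om=N .
\end{equation}
Solutions are taken in $C_tL^2\cap L^2_{t,loc}H^1$; see Remark \ref{rem:wp}. The decay rate will be a multiple of
\begin{equation}\label{eq:lambda}
\lambda_k=(\nu k^2)^{\frac13}+\nu k^2\ \ge\ \max\big\{\nu^{\frac13},\,\nu^{\frac12}|k|\big\}.
\end{equation}
For a time interval $I$, set
\[
Y_I(\om)^2=\sup_{t\in I}\nz{\om}^2+\int_I\Big(\nu\np{\om}^2+\lambda_k\nz{\om}^2+k^2\nm{\om}^2\Big)dt .
\]

\begin{proposition}\label{prop:lin}
There are $\nu_0,c_0>0$ such that, with $a(t)=e^{c_0\nu^{1/3}t}$, for all $\nu\le\nu_0$ and $k\neq0$ the solutions of \eqref{eq:lin} on $[0,\infty)$ satisfy
\[
\|\om\|_{X_k}:=Y_{[0,\infty)}(a\om)+\lambda_k\|a\om\|_{L^1L^2}\lesssim\nz{\om(0)}+\|aN\|_{L^1L^2}.
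\]
\end{proposition}

\subsection{Energy estimate without the nonlocal term}

\begin{lemma}\label{lem:TD}
If $\pa_t\theta+ikb\theta-\nu\Delta_k\theta=h$ on an interval $I$ with left endpoint $s\ge0$, then
\[
Y_I(\theta)\lesssim\nz{\theta(s)}+|k|^{-1}\|h\|_{L^2(I;H^1_k)} .
\]
\end{lemma}

\begin{proof}
We may assume that $I$ is compact and, by complex conjugation, that $k>0$. The energy identity gives
\begin{equation}\label{eq:energy}
\sup_I\nz{\theta}^2+\nu\int_I\np{\theta}^2dt\lesssim M:=\nz{\theta(s)}^2+\int_I\np{h}\nm{\theta}\,dt .
\end{equation}
Let $v=b(t,y)$, and write $\theta(t,y)=F(t,v)$ and $h(t,y)=H(t,v)$. This change of variable preserves the $L^2$ and $H^1_k$ norms up to uniform constants. By duality and \eqref{eq:basic}, the same holds for $H^{-1}_k$. Since $\pa_tb=\nu b''$, the first-order terms cancel, and
\[
\pa_tF+ikvF=H+\nu G,\qquad G=(b'\circ b^{-1})^2\pa_v^2F-k^2F .
\]
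By \eqref{eq:basic}, $\nm{G}\lesssim\np{F}$. In Fourier variables, $(\pa_t-k\pa_\eta)\hat F=\hat H+\nu\hat G$. Take the bounded increasing weight
\[
m(\eta)=\arctan(\eta/k)+\arctan\big((\nu/k)^{\frac13}\eta\big).
\]
Integrating the derivative of $m|\hat F|^2$ along the lines $\eta+kt=\mathrm{const}$, and using \eqref{eq:energy}, we get
\[
\int_I\int_\R k\,\pa_\eta m\,|\hat F|^2d\eta\,dt\lesssim\sup_I\nz{F}^2+\int_I\Big(\np{H}\nm{F}+\nu\nm{G}\np{F}\Big)dt\lesssim M .
\]
Since $(1+z^2)^{-1}+z^2\ge1$ for real $z$,
\[
k\,\pa_\eta m+\nu(k^2+\eta^2)\ge\frac{k^2}{k^2+\eta^2}+\lambda_k .
\]
Together with \eqref{eq:energy}, this yields
\[
Y_I(\theta)^2\lesssim M\le\nz{\theta(s)}^2+k^{-1}\|h\|_{L^2(I;H^1_k)}Y_I(\theta),
\]
and the lemma follows.
\end{proof}

\subsection{Control of the nonlocal term}

\begin{lemma}\label{lem:hom}
There is $\nu_0>0$ such that, for $\nu\le\nu_0$, $k\ne0$ and $s\ge0$, every solution of \eqref{eq:lin} on $[s,\infty)$ with $N=0$ satisfies $Y_{[s,\infty)}(\om)\lesssim\nz{\om(s)}$.
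\end{lemma}

\begin{proof}
Write $Y=Y_{[s,\infty)}$.

\smallskip
\noindent{\bf Large wave numbers and late times.}
Apply Lemma \ref{lem:TD} with $h=ikb''\Delta_k^{-1}\om$ on $I=[s',T]$, where $s'\ge s$. By Lemma \ref{lem:B},
\begin{equation}\label{eq:reduce}
Y_I(\om)\le C\nz{\om(s')}+C\|b''(s')\|_{H^3}\|\om\|_{L^2(I;H^{-1}_k)} .
\end{equation}
The last term is at most $C|k|^{-1}\|b''(s')\|_{H^3}Y_I(\om)$. If $|k|$ exceeds some $K$ depending only on $b_{in}$, we absorb it with $s'=s$ and let $T\to\infty$. This proves the lemma for such $k$.

From now on $|k|\le K$. Since $\|b''(s')\|_{H^3}\to0$, the same term can be absorbed when $s'$ is large. As $Y_{[s,s']}(\om)$ is finite, we conclude that
\begin{equation}\label{eq:finite}
Y(\om)<\infty .
\end{equation}

\smallskip
\noindent{\bf Removing the initial data.}
Write $\om=\theta+w$, where $\pa_t\theta+ikb\theta-\nu\Delta_k\theta=0$ and $\theta(s)=\om(s)$. Then
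\[
\pa_tw+ik\cR_{\nu t,k}w-\nu\Delta_kw=f:=ikb''\Delta_k^{-1}\theta,\qquad w(s)=0 .
\]
With all time norms over $[s,\infty)$, Lemma \ref{lem:TD} and \eqref{eq:reduce} give
\begin{equation}\label{eq:theta}
\|f\|_{L^2H^1_k}\lesssim Y(\theta)\lesssim\nz{\om(s)},\qquad Y(\om)\lesssim\nz{\om(s)}+\|w\|_{L^2H_k^{-1}} .
\end{equation}

\smallskip
\noindent{\bf Freezing the profile.}
For integers $j\ge0$ let $t_j=s+j\nu^{-1/2}$ and $\chi_j(t)=(1-\nu^{1/2}|t-t_j|)_+$. Then $\frac12\le\sum_j\chi_j^2\le1$ on $[s,\infty)$, and
\begin{gather*}
(\pa_t+ik\cR_{\nu t_j,k}-\nu\Delta_k)(\chi_jw)=\chi_jf+g_j,\\
g_j=(\pa_t\chi_j)w+ik\chi_j(\cR_{\nu t_j,k}-\cR_{\nu t,k})w .
\end{gather*}
By Lemma \ref{lem:B}, $\|\cR_{\nu t_j,k}-\cR_{\nu t,k}\|_{L^2\to L^2}\lesssim\nu|t-t_j|$. Hence $\sum_j\nz{g_j}^2\lesssim\nu\nz{w}^2$ for almost every $t$.

Apply the transform $\int_s^\infty e^{ikct}(\cdot)\,dt$ with $c\in\R$. There are no boundary terms, because $w(s)=0$ and $\chi_j$ has compact support. So the transforms of $\chi_jw$, $\chi_jf$ and $g_j$ satisfy \eqref{eq:OS} with $\tau=\nu t_j$. Let $\nu$ be so small, in terms of $\delta$, that Proposition \ref{prop:OS} applies to all $0<|k|\le K$. Integrate \eqref{eq:OSest} in $c$, use Plancherel's theorem, and sum over $j$:
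\[
\tfrac12\|w\|_{L^2H_k^{-1}}^2\le\big(\delta+C(\delta)\nu^{\frac13}\big)\,\nu^{\frac13}\|w\|_{L^2L^2}^2+C(\delta)\|f\|_{L^2H^1_k}^2 .
\]
Since $\nu^{1/6}\|w\|_{L^2L^2}\le Y(\om)+Y(\theta)$, it follows from \eqref{eq:theta} that
\[
Y(\om)^2\le C\big(\delta+C(\delta)\nu^{\frac13}\big)Y(\om)^2+C(\delta)\nz{\om(s)}^2 .
\]
Choose $\delta$ and then $\nu_0$ so that the coefficient of $Y(\om)^2$ on the right is at most $\frac12$. By \eqref{eq:finite}, that term can be absorbed.
\end{proof}

\subsection{Exponential decay and sources}

\begin{proof}[Proof of Proposition \ref{prop:lin}]
First let $N=0$ on $[s,\infty)$. Lemma \ref{lem:hom} gives $\nz{\om(t)}\lesssim\nz{\om(r)}$ for $s\le r\le t$, and then
\[
\lambda_k(t-s)\nz{\om(t)}^2\lesssim\lambda_k\int_s^t\nz{\om(r)}^2dr\lesssim\nz{\om(s)}^2 .
\]
As the starting time is arbitrary, $\nz{\om}$ is at least halved over every interval of length $C/\lambda_k$. Hence $\lambda_k\|\om\|_{L^1([s,\infty);L^2)}\lesssim\nz{\om(s)}$.

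For general $N$, Duhamel's formula and Minkowski's inequality now give, for every $T<\infty$,
\begin{equation}\label{eq:duhamel}
Y_{[0,T]}(\om)+\lambda_k\|\om\|_{L^1([0,T];L^2)}\le C_0\big(\nz{\om(0)}+\|N\|_{L^1([0,T];L^2)}\big),
\end{equation}
where $C_0$ depends only on $b_{in}$. Apply this to $a\om$, which solves \eqref{eq:lin} with source $aN+c_0\nu^{1/3}a\om$. For $c_0=1/(2C_0)$ the second part of the source is absorbed, by \eqref{eq:lambda}. Finally let $T\to\infty$.
\end{proof}

\section{Nonlinear enhanced dissipation and inviscid damping}\label{sec:nonlin}

We return to \eqref{eq:pert}, with $\nu\le\nu_0$. For $k\neq0$ the mode $\om_k$ solves \eqref{eq:lin} with $N=-(u\cdot\nabla\om)_k$, and $u_k=(-\pa_y,ik)\Delta_k^{-1}\om_k$. For the zero mode we have $u^{(2)}_0=0$, $\om_0=-\pa_yu^{(1)}_0$, and
\begin{equation}\label{eq:zero}
(\pa_t-\nu\pa_y^2)u^{(1)}_0=(u^{(2)}\om)_0,\qquad(\pa_t-\nu\pa_y^2)\om_0=-(u\cdot\nabla\om)_0 .
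\end{equation}
The second equation is $-\pa_y$ of the first. For $k=0$, Proposition \ref{prop:lin} is replaced by the energy estimate for the heat equation:
\begin{equation}\label{eq:heat}
\|f\|_{X_0}:=\|f\|_{L^\infty L^2}+\nu^{\frac12}\|\pa_yf\|_{L^2L^2}\lesssim\nz{f(0)}+\|(\pa_t-\nu\pa_y^2)f\|_{L^1L^2}.
\end{equation}

Let $\Lambda_k=\ln(e+|k|)$ and $\langle k\rangle=1+|k|$. Let $Z$ be the Banach space of real divergence-free fields $u\in C([0,\infty);H^1(\T\times\R))$ for which
\[
\|u\|_Z=\|u^{(1)}_0\|_{L^\infty L^2}+E(u)<\infty,\qquad E(u)^2=\sum_{k\in\Z}\Lambda_k^2\|\om_k\|_{X_k}^2 .
\]
The role of the logarithm is that $\sum_k\langle k\rangle^{-1}\Lambda_k^{-2}<\infty$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:log}
\sum_k\langle k\rangle^{-\frac12}|z_k|\lesssim\|\Lambda_kz_k\|_{\ell^2}\qquad\text{for every sequence }(z_k).
\end{equation}

For $u,\tilde u\in Z$ with vorticities $\om,\tilde\om$, let $Q(u,\tilde u)$ be the velocity field obtained by solving \eqref{eq:lin} and \eqref{eq:zero} with zero data and with sources $-(u\cdot\nabla\tilde\om)_k$ and $(u^{(2)}\tilde\om)_0$. Let $u^L$ be the solution with data $u_{in}$ and no sources. Then \eqref{eq:pert} reads
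\begin{equation}\label{eq:fixed}
u=u^L+Q(u,u).
\end{equation}

\begin{lemma}\label{lem:bilinear}
There is $C_1$, depending only on $b_{in}$, such that $\|Q(u,\tilde u)\|_Z\le C_1\nu^{-\frac12}\|u\|_ZE(\tilde u)$.
\end{lemma}

\begin{proof}
Put $p_l=\|u^{(1)}_l\|_{L^\infty L^\infty}+\|au^{(2)}_l\|_{L^2L^\infty}$ and $z_n=\|\tilde\om_n\|_{X_n}$. For $l\neq0$, \eqref{eq:basic} gives
\[
\|u^{(1)}_l\|_{L^\infty}\le|l|^{-\frac12}\nz{\om_l},\qquad\|u^{(2)}_l\|_{L^\infty}\le|l|^{\frac12}\|\om_l\|_{H_l^{-1}},
\]
so $p_l\lesssim|l|^{-1/2}\|\om_l\|_{X_l}$. Also $p_0\le\|u_0^{(1)}\|_{L^\infty L^2}+\|\om_0\|_{L^\infty L^2}$. Therefore
\begin{equation}\label{eq:p}
\|\Lambda_l\langle l\rangle^{\frac12}p_l\|_{\ell^2}\lesssim\|u\|_Z .
\end{equation}
For every $k\in\Z$, H\"older's inequality and \eqref{eq:lambda} give
\begin{equation}\label{eq:holder}
\begin{aligned}
\|a(u\cdot\nabla\tilde\om)_k\|_{L^1L^2}
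&\le\sum_{l+n=k}\Big(\|u^{(1)}_l\|_{L^\infty L^\infty}\|an\tilde\om_n\|_{L^1L^2}+\|au^{(2)}_l\|_{L^2L^\infty}\|\pa_y\tilde\om_n\|_{L^2L^2}\Big)\\
&\le\nu^{-\frac12}(p*z)_k .
\end{aligned}
\end{equation}
Since $u^{(2)}_0=0$ and $\|\tilde\om_n\|_{L^2L^2}\le\nu^{-1/2}z_n$ for $n\neq0$, we also have $\|(u^{(2)}\tilde\om)_0\|_{L^1L^2}\le\nu^{-1/2}(p*z)_0$. Proposition \ref{prop:lin} and \eqref{eq:heat} thus yield
\[
\|Q(u,\tilde u)\|_Z\lesssim\nu^{-\frac12}\|\Lambda_k(p*z)_k\|_{\ell^2}.
\]
Considering $|l|\le|n|$ and $|l|>|n|$ separately, we see that $\Lambda_{l+n}\le2\Lambda_n+2\Lambda_l\langle l\rangle^{1/2}\langle n\rangle^{-1/2}$. By Young's convolution inequality, \eqref{eq:log} and \eqref{eq:p},
\[
\|\Lambda_k(p*z)_k\|_{\ell^2}\lesssim\|p_l\|_{\ell^1}\|\Lambda_nz_n\|_{\ell^2}+\|\Lambda_l\langle l\rangle^{\frac12}p_l\|_{\ell^2}\|\langle n\rangle^{-\frac12}z_n\|_{\ell^1}\lesssim\|u\|_ZE(\tilde u).\qedhere
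\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
By Proposition \ref{prop:lin} and \eqref{eq:heat}, there is $C_2$, depending only on $b_{in}$, with
\[
E(u^L)\le C_2\nlog{\om_{in}},\qquad\|u^L\|_Z\le R:=C_2\ep_0\nu^\beta .
\]
Choose $\ep_0\le1$ with $8C_1C_2\ep_0\le1$, so that $C_1\nu^{-1/2}R\le\frac18$. By Lemma \ref{lem:bilinear}, the right side of \eqref{eq:fixed} is a contraction of the ball $\|u\|_Z\le2R$ into itself. Its fixed point solves \eqref{eq:pert} in the stated class and obeys the stated uniform bound. It also satisfies $E(u)\le E(u^L)+\frac14E(u)$, so
\[
E(u)\lesssim\nlog{\om_{in}} .
\]
This contains \eqref{eq:ED}.

To prove \eqref{eq:ID}, put $z_k=\|\om_k\|_{X_k}$, and recall that $|k|\|\om_k\|_{L^2H_k^{-1}}\le z_k$ for $k\ne0$. By Plancherel's theorem, \eqref{eq:basic} and \eqref{eq:log},
\[
\|\pa_xu^{(1)}_{\neq}\|_{L^2_{t,x,y}}\lesssim\|z_k\|_{\ell^2}\le E(u),\qquad
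\|u^{(2)}_{\neq}\|_{L^2_tL^\infty_{x,y}}\le\sum_{k\ne0}|k|^{-\frac12}z_k\lesssim E(u).
\]
For the remaining term, let $\phi_j$ be the part of $|D_x|^{1/2}u^{(2)}_{\neq}$ with $2^j\le|k|<2^{j+1}$, $j\ge0$. Then
\[
\|\phi_j\|_{L^2_{t,x}L^\infty_y}^2\le2^j\|\phi_j\|_{L^2_{t,x,y}}^2+2^{-j}\|\pa_y\phi_j\|_{L^2_{t,x,y}}^2\lesssim\frac1{(1+j)^2}\sum_{2^j\le|k|<2^{j+1}}\Lambda_k^2z_k^2 .
\]
By the Cauchy--Schwarz inequality, $\sum_j\|\phi_j\|_{L^2_{t,x}L^\infty_y}\lesssim E(u)$. This proves \eqref{eq:ID}.

For uniqueness, let $u$ and $\tilde u$ be solutions in the stated class that agree up to a time $t_0\ge0$. Apply \eqref{eq:duhamel} and \eqref{eq:heat} to their difference, sum in $\ell^2_k$, and use $H^2\subset L^\infty$. On $I=[t_0,t_0+T]$ with $T\le1$, this gives
\[
\|u-\tilde u\|_{L^2(I;H^2)}\le C(\nu)\big(\|u\|_{L^2(I;H^2)}+\|\tilde u\|_{L^2(I;H^2)}\big)\|u-\tilde u\|_{L^2(I;H^2)} .
\]
So the solutions agree on $I$ for small $T$, and hence, by continuity, for all time.
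\end{proof}

\appendix
\section{Properties of the background shear flow}

\begin{lemma}\label{lem:B}
For all $\tau,\tau'\ge0$ we have $c_m\le B_\tau'\le c_m^{-1}$ and
\[
\|B_\tau-B_{\tau'}\|_{W^{2,\infty}}\lesssim\|B_\tau-B_{\tau'}\|_{H^3}\le|\tau-\tau'|\,\|b_{in}''\|_{H^3}.
\]
Moreover $\|B_\tau''\|_{W^{2,\infty}}\lesssim\|B_\tau''\|_{H^3}$, and the latter norm is nonincreasing in $\tau$ and tends to $0$ as $\tau\to\infty$.
\end{lemma}

\begin{proof}
The heat kernel is a probability density, which gives the bounds on $B_\tau'$. The Fourier transform of $B_\tau''$ is $e^{-\tau\eta^2}\widehat{b_{in}''}$, which gives the claims on $\|B_\tau''\|_{H^3}$ by dominated convergence. The rest follows from $B_\tau-B_{\tau'}=\int_{\tau'}^\tau B_r''\,dr$ and $H^3(\R)\subset W^{2,\infty}(\R)$.
\end{proof}

\begin{remark}\label{rem:wp}
The growth of $b$ causes no difficulty in solving \eqref{eq:lin}, with or without the nonlocal term. By Lemma \ref{lem:B}, $|b(t)-b_{in}|\lesssim\nu t$. So $e^{iktb_{in}}\om$ solves a heat equation whose lower-order terms are bounded from $H^1$ to $L^2$, locally uniformly in time. For data in $L^2$ and sources in $L^1_{t,loc}L^2$, there is therefore a unique solution in $C_tL^2\cap L^2_{t,loc}H^1$, and it satisfies the energy identity and Duhamel's formula.
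\end{remark}

\end{document}
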